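\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega^{p}_{s,a}}

\begin{document}

\title{\bf A short proof of optimal variable selection\\ in noisy Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For sparse linear regression with standard Gaussian design, Ndaoud and Tsybakov showed that a two-step polynomial time selector has nearly minimax Hamming risk, and that it recovers the support under the sample size condition known for exhaustive search. Their proof imports an error bound for the Square-Root SLOPE estimator, which rests on a weighted restricted eigenvalue condition. We prove their theorem for the same selector, error bound included, with no probabilistic tool beyond Chernoff's inequality and a union bound. The main point is that the Square-Root SLOPE estimator is sparse whatever the response, so the design has to be controlled only on sparse vectors. We also give direct proofs of the companion lower bound and of the fully adaptive version.
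\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

We observe a matrix $X\in\R^{n\times p}$ and the vector
\begin{equation}\label{model}
Y=X\beta+\sigma\xi ,
\end{equation}
where $\sigma>0$. Except in Section~\ref{sec:sub}, the entries of $X$ and of $\xi\in\R^n$ are independent standard Gaussian variables. For some $a>0$ and some integer $1\le s<p$, the signal $\beta$ lies in
$$
\Om=\{\beta\in\R^p:\ |\beta|_0\le s,\ \text{ and } |\beta_i|\ge a \text{ whenever } \beta_i\neq0\}.
$$
The goal is to find the pattern $\eta_\beta=(\mathbf 1\{\beta_i\ne0\})_{i\le p}$. A \emph{selector} is a statistic $\hat\eta=\hat\eta(X,Y)\in\{0,1\}^p$. Its Hamming risk and its error probability are
$$
R(\hat\eta)=\sup_{\beta\in\Om}\E_\beta|\hat\eta-\eta_\beta|,
\qquad
R_0(\hat\eta)=\sup_{\beta\in\Om}\Pb_\beta(\hat\eta\ne\eta_\beta)\le R(\hat\eta),
$$
where $|\hat\eta-\eta_\beta|$ counts the wrong coordinates. We speak of \emph{exact recovery} when $R(\hat\eta)\to0$ as $p\to\infty$.

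The main theorem of Ndaoud and Tsybakov \cite[Theorem 2.2]{NT} bounds both risks of an explicit polynomial time selector, at every finite $p$. It implies exact recovery as soon as
\begin{equation}\label{ML}
n\ge C\Big(s\log\frac ps\ \vee\ \frac{\sigma^2\log(p-s)}{a^2}\Big),\qquad s\le p/2,
\end{equation}
which is Wainwright's sufficient condition for exhaustive search \cite{W}. Our purpose is to give a short and complete proof of this theorem.

\medskip
{\bf Notation.} We write $\|v\|$ for the Euclidean norm of $v$, $|v|_0$ for the size of its support, and $v_1^*\ge v_2^*\ge\cdots$ for the ordered absolute values of its entries. The columns of $X$ are $X_1,\dots,X_p$. The symbols $\vee$ and $\wedge$ mean maximum and minimum, and $x_+=x\vee0$. For $1\le k\le p$, put
$$
r_k=\sqrt{k\log(ep/k)}.
$$
This sequence increases, while $r_k^2/k$ decreases. We have
$$
r_k^2\ge k\vee\log(ep),\qquad \binom pk\le e^{r_k^2},\qquad r_{(k+l)\wedge p}\le r_k+r_l .
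$$

\subsection{Related literature}

The selector of \cite{NT} computes a Square-Root SLOPE estimator \cite{SvdG} on one part of the sample and thresholds debiased coordinates on the other. The difficulty lies in bounding the $\ell_2$ error of the first step. We know of three approaches.
\begin{itemize}
\item In \cite{NT}, the bound is assembled from two outside results. By \cite[Theorem 8.3]{BLT}, the design satisfies a weighted restricted eigenvalue condition, which is a lower bound on $\|Xv\|$ over a cone that contains dense vectors. Then \cite[Proposition 4]{CCT} bounds the error under this condition; see also \cite{D}.
\item The shortest earlier route that we know is due to Thrampoulidis, Oymak and Hassibi \cite{TOH}, who treat the square-root loss with any convex penalty. They use Gordon's comparison theorem and concentration of Lipschitz functions of Gaussian vectors. To apply their bound here, one must also estimate the distance from a Gaussian vector to the subdifferential of the SLOPE norm.
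\item One can change the algorithm. Iterative selectors are analyzed in \cite{GZ,N,CLTZ}. In particular, \cite{N} needs only sparse eigenvalues, because an induction keeps its hard thresholding iterates sparse. These results do not concern the selector of \cite{NT}.
\end{itemize}

Closest to our argument are the sparsity bounds for Lasso-type estimators in \cite{BCW,FTZ,F}. Lemma~\ref{lem:key} below is the sorted-weights form of an optimality inequality used there. Those papers seek a support of size $O(s)$, and for this they also use a restricted eigenvalue or null space property. We use the inequality alone. It only shows that the support size $k$ satisfies $k\log(ep/k)\le cn$, but that is enough to remove the cone from the analysis. We have not found this use of it in the literature.

The other ingredients are known, and we reprove them. The covering argument is the usual one for restricted isometry \cite{BDDW}. The treatment of the sorted penalty and its comparison with the sorted noise come from \cite{SC,BLT}. The conditioning in the thresholding step is that of \cite{NT}. Our lower bound applies Assouad's coordinatewise argument to the prior used in \cite{BNST,NT}; for other refinements of \cite{BNST} in the sequence model, see \cite{BMNT}.

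\subsection{Contributions}

We obtain the following.
\begin{itemize}
\item We prove Theorem 2.2 of \cite{NT} and the estimation bound behind it, with explicit constants. No restricted eigenvalue condition, comparison theorem, chaining or subdifferential calculus is used.
\item We prove the lower bound \cite[Theorem 2.1]{NT} directly, in a stronger form without additive remainder.
\item We deduce in a few lines the recovery conditions \cite[Theorem 3.2]{NT}, full adaptation \cite[Proposition 4.3]{NT} and the sub-Gaussian extension \cite[Theorem 5.1]{NT}.
\end{itemize}
We do not revisit the finer necessary condition \cite[Theorem 3.1]{NT}, the partially adaptive thresholds, or the separate median-of-means selector of that paper.

We now recall the procedure. Divide the sample into parts $\mathcal D_k=(X^{(k)},Y^{(k)})$ of sizes $n_k$, $k=1,2$. Fix $A\ge15$ and set
$$
w_j=2A\sqrt{\log(2p/j)},\qquad |v|_w=\sum_{j=1}^p w_jv_j^*,\qquad C_0=(512A)^2 .
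$$
The Square-Root SLOPE estimator is any measurable choice of
\begin{equation}\label{slope}
\hat\beta\in\mathop{\rm arg\,min}_{v\in\R^p}\ \big(\|Y^{(1)}-X^{(1)}v\|+|v|_w\big).
\end{equation}
Given a threshold function $t$, the selector has components
\begin{equation}\label{selector}
\hat\eta_i=\mathbf 1\big\{|\alpha_i|>t(X_i^{(2)})\big\},\qquad
\alpha_i=\frac{X_i^{(2)\top}\big(Y^{(2)}-\sum_{j\ne i}\hat\beta_jX_j^{(2)}\big)}{\|X_i^{(2)}\|}.
\end{equation}
The basic threshold is
\begin{equation}\label{thr}
t_\sigma(x)=\frac{a\|x\|}2+\frac{\sigma^2\log(p/s-1)}{a\|x\|}.
\end{equation}

\begin{rmk}
The criterion \eqref{slope} is that of \cite{NT} multiplied by $\sqrt{n_1}$, and our range of $A$ contains their range $A\ge16+4\sqrt2$. Their weights are printed with a factor $n^{-1/2}$. We read $n$ there as the size $n_1$ of the sample on which $\hat\beta$ is computed, as in \cite{D}. The literal reading replaces $A$ by $A\sqrt{n_1/n}$, so it is also covered when $n_1\ge n/2$, in particular for the even split. It cannot be meant for all splits: if $n_1=2p$ and $n_2\to\infty$, then $\hat\beta$ would tend to least squares, whose error is of order $\sigma$ even for $s=1$.
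\end{rmk}

Section~\ref{sec:nas} contains the risk bounds, and Section~\ref{sec:phase} turns them into conditions on the sample size. Sections~\ref{sec:adap} and~\ref{sec:sub} treat adaptation and sub-Gaussian data. The whole proof of the main theorem consists of Lemmas~\ref{lem:key} and~\ref{lem:net} and the proofs of Proposition~\ref{prop:est} and Theorem~\ref{thm:main}.

\section{Non-asymptotic bounds on the minimax risk}\label{sec:nas}

Let $\varepsilon\sim\mathcal N(0,1)$ and $\zeta\sim\mathcal N(0,\mathbb I_n)$ be independent of each other and of $\xi$. The bounds involve two quantities from \cite{NT}, whose dependence on $p,s,a$ we suppress:
\begin{align*}
\psi_+(n,\sigma)&=(p-s)\Pb\big(\sigma\varepsilon>t_\sigma(\zeta)\big)+s\,\Pb\big(\sigma\varepsilon\ge a\|\zeta\|-t_\sigma(\zeta)\big),\\
\psi(n,\sigma)&=(p-s)\Pb\big(\sigma\varepsilon>t_\sigma(\zeta)\big)+s\,\Pb\big(\sigma\varepsilon>(a\|\zeta\|-t_\sigma(\zeta))_+\big).
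\end{align*}
Let $f_0$ and $f_1$ be the densities of the pairs $(\zeta,\sigma\xi)$ and $(\zeta,a\zeta+\sigma\xi)$. At a point $(x,y)$ we have $f_1/f_0=\exp\{(ax^\top y-a^2\|x\|^2/2)/\sigma^2\}$. Thus $sf_1>(p-s)f_0$ exactly when $x^\top y/\|x\|>t_\sigma(x)$, which shows that
\begin{equation}\label{test}
\psi_+(n,\sigma)=\int\min\{(p-s)f_0,\ sf_1\}.
\end{equation}
In particular, $\psi\le\psi_+\le s$. We begin with the lower bound.

\begin{theorem}\label{thm:low}
Every selector $\tilde\eta$ satisfies $R(\tilde\eta)\ge\psi_+(n,\sigma)/4$ and, for all $s'\in(0,s]$,
$$
R(\tilde\eta)\ \ge\ \frac{s'}s\Big(1-e^{-\frac{(s-s')^2}{2s}}\Big)\psi_+(n,\sigma)
\ \ge\ \frac{s'}s\Big(\psi_+(n,\sigma)-se^{-\frac{(s-s')^2}{2s}}\Big).
$$
\end{theorem}

This is proved in the Appendix. Theorem 2.1 of \cite{NT} is the last bound with the subtracted term multiplied by $4$.

The upper bound starts from a deterministic fact.

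\begin{lem}\label{lem:key}
Let $X^{(1)}$ and $Y^{(1)}$ be arbitrary. If $\hat\beta$ in \eqref{slope} has $k\ge1$ non-zero entries and sign vector $z\in\{-1,0,1\}^p$, then $kw_k\le\|X^{(1)}z\|$.
\end{lem}

\begin{proof}
Replace $\hat\beta$ by $\hat\beta-hz$, where $0<h<\hat\beta_k^*$. Each non-zero absolute value drops by $h$, so the penalty drops by $h(w_1+\dots+w_k)\ge hkw_k$. The loss rises by at most $h\|X^{(1)}z\|$, by the triangle inequality. Their sum cannot drop.
\end{proof}

For a Gaussian design, $\|X^{(1)}z\|/\sqrt k$ is at most of order $\sqrt{n_1}+r_k$, whereas $\sqrt k\,w_k$ is of order $Ar_k$. So the lemma forces $r_k$ to be a small fraction of $\sqrt{n_1}$, and at this sparsity level the design is well conditioned. A single comparison of the criterion at $\hat\beta$ and at $\beta$ then gives the following bound. The details are in the Appendix.

\begin{prop}\label{prop:est}
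Let $|\beta|_0\le s$ and $n_1\ge C_0\,s\log(ep/s)$. With probability at least $1-5(s/(ep))^{2s}$,
$$
\|\hat\beta-\beta\|^2\le C_0\,\sigma^2\,\frac{s\log(ep/s)}{n_1}.
$$
\end{prop}

We come to the main theorem. It gives \cite[Theorem 2.2]{NT} with $C_1=5$ and $C_2=2$.

\begin{theorem}\label{thm:main}
Let $s\le p/2$, $\delta\in(0,1]$ and $n_1\ge C_0\delta^{-2}s\log(ep/s)$. Put $\bar\sigma=\sigma\sqrt{1+\delta^2}$. The selector \eqref{selector} with threshold $t=t_{\bar\sigma}$ satisfies
$$
R(\hat\eta)\le2\psi(n_2,\bar\sigma)+5p\Big(\frac s{ep}\Big)^{2s},
\qquad
R_0(\hat\eta)\le2\psi(n_2,\bar\sigma)+5\Big(\frac s{ep}\Big)^{2s}.
$$
\end{theorem}

\begin{proof}
Condition on $\mathcal D_1$, drop the superscript $(2)$, and put $\tau^2=\sigma^2+\|\hat\beta-\beta\|^2$. The vector $\sigma\xi+\sum_{j\ne i}(\beta_j-\hat\beta_j)X_j$ is independent of $X_i$ and has law $\mathcal N(0,\tau_i^2\mathbb I_{n_2})$ for some $0<\tau_i\le\tau$. Hence
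\begin{equation}\label{alpha}
\alpha_i=\beta_i\|X_i\|+\tau_i\varepsilon_i ,
\end{equation}
where $\varepsilon_i\sim\mathcal N(0,1)$ is independent of $X_i$.

Suppose that $\tau\le\bar\sigma$. If $\beta_i=0$, an error at $i$ requires $\bar\sigma|\varepsilon_i|>t(X_i)$. If $|\beta_i|\ge a$, it requires $\bar\sigma|\varepsilon_i|\ge(a\|X_i\|-t(X_i))_+$. Call the probabilities of these two events $q_0$ and $q_1$. Since $s\le p/2$, we have $t(x)\ge a\|x\|/2$, and so $q_0\le q_1$. The conditional expected number of errors is therefore at most
$$
(p-|\beta|_0)q_0+|\beta|_0\,q_1\le(p-s)q_0+sq_1=2\psi(n_2,\bar\sigma).
$$
This also bounds the conditional probability of making any error. By Proposition~\ref{prop:est}, the event $\tau>\bar\sigma$ has probability at most $5(s/(ep))^{2s}$. On that event we bound the two losses by $p$ and $1$.
\end{proof}

\section{Conditions for exact recovery}\label{sec:phase}

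Formula \eqref{test} lets us estimate $\psi$ by the classical Bhattacharyya bound.

\begin{theorem}\label{thm:exp}
In both bounds of Theorem~\ref{thm:main}, the term $2\psi(n_2,\bar\sigma)$ is at most
$$
2\sqrt{s(p-s)}\,\Big(1+\frac{a^2}{4\bar\sigma^2}\Big)^{-n_2/2}.
$$
\end{theorem}

\begin{proof}
For any $n$ and $\sigma$, apply $x\wedge y\le\sqrt{xy}$ in \eqref{test} to get
$$
\frac{\psi(n,\sigma)}{\sqrt{s(p-s)}}\le\int\sqrt{f_0f_1}=\E\exp\Big(-\frac{a^2\|\zeta\|^2}{8\sigma^2}\Big)=\Big(1+\frac{a^2}{4\sigma^2}\Big)^{-n/2}.
$$
Now substitute $(n_2,\bar\sigma)$ for $(n,\sigma)$.
\end{proof}

This is \cite[Theorem 3.2]{NT} without the assumption $a\le\sigma$, the lower bound on $n_2$ and the extra term $se^{-n_2/24}$. Note that $5p(s/(ep))^{2s}\le5p(ep)^{-2}\le1/p$. Thus, in the setting of Theorem~\ref{thm:main}, for any $\gamma>1$,
$$
n_2\ge\frac{\gamma\log(s(p-s))}{\log(1+a^2/(4\bar\sigma^2))}
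\quad\Longrightarrow\quad
R(\hat\eta)\le2\big(s(p-s)\big)^{\frac{1-\gamma}2}+\frac1p\longrightarrow0 .
$$
Take $\delta=1$ and $\gamma=2$. Since $1/\log(1+x)\le1+1/x$ and $\log(s(p-s))\le2\log(p-s)\le2r_s^2$, condition \eqref{ML} with a large enough $C$ gives exact recovery.

\section{A fully adaptive procedure}\label{sec:adap}

Let $n_1=n_2=m$. The threshold proposed in \cite{NT} for unknown $s$, $a$ and $\sigma$ is
\begin{equation}\label{thr2}
t(x)=\sqrt2\,\hat\sigma\,b\,\|x\|,\qquad b=\sqrt{p^{2/m}-1},\qquad
\hat\sigma=\frac{\|Y^{(2)}-X^{(2)}\hat\beta\|}{\sqrt m}.
\end{equation}
The next result gives \cite[Proposition 4.3]{NT} for all $1\le s<p$, with a rate.

\begin{theorem}\label{thm:adap}
The selector \eqref{selector} with threshold \eqref{thr2} satisfies $R(\hat\eta)\le3p^{-1/4}$ whenever
$$
m\ge C_0\,s\log\frac{ep}s\ \vee\ \frac{2\log p}{\log(1+a^2/(16\sigma^2))}.
$$
\end{theorem}

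\begin{proof}
The assumption gives $b\le1$ and $a\ge4\sigma b$. We keep the notation of \eqref{alpha}. Given $\mathcal D_1$, the residual vector in \eqref{thr2} has law $\mathcal N(0,\tau^2\mathbb I_m)$. By Proposition~\ref{prop:est} and the tail bound \eqref{chi} in the Appendix, the event
$$
\{\tau\le\sqrt2\,\sigma\}\cap\{|\hat\sigma/\tau-1|\le1/8\}
$$
fails with probability at most $5e^{-2r_s^2}+2e^{-m/128}\le7e^{-2r_s^2}\le p^{-2}$.

On this event $a\ge2\sqrt2\,\tau b$, so both $t(X_i)$ and $a\|X_i\|-t(X_i)$ are at least $\frac78\sqrt2\,\tau b\|X_i\|$. By \eqref{alpha}, an error at $i$ then requires $\varepsilon_i^2\ge\frac32b^2\|X_i\|^2$. The probability of this last inequality is at most
$$
2\,\E e^{-3b^2\|X_i\|^2/4}=2\big(1+\tfrac32b^2\big)^{-m/2}\le2(1+b^2)^{-5m/8}=2p^{-5/4},
$$
since $(1+x)^{5/4}\le1+\frac32x$ on $[0,1]$ by convexity. Summing over $i$ gives $R(\hat\eta)\le2p^{-1/4}+p^{-1}$.
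\end{proof}

\section{Generalization to sub-Gaussian distributions}\label{sec:sub}

Since we use no Gaussian comparison theorem, the same proof applies to other designs. Call $Z$ $\rho$-sub-Gaussian if $\E e^{\lambda Z}\le e^{\lambda^2\rho^2/2}$ for all real $\lambda$. Let the entries of $X$ and $\xi$ be independent, those of $X$ being $\sigma_X$-sub-Gaussian with variance $1$ and those of $\xi$ being $1$-sub-Gaussian.

This section alone uses an outside result, the following consequence of Bernstein's inequality \cite[Theorem 3.1.1]{V}. There is $\kappa\ge\sigma_X\vee1$, depending only on $\sigma_X$, such that every $Z\in\R^m$ with independent $\sigma_X$-sub-Gaussian entries of variance $1$ satisfies
\begin{equation}\label{bern}
\Pb\big(\big|\|Z\|-\sqrt m\big|>\kappa y\big)\le2e^{-y^2/2},\qquad y\ge0 .
\end{equation}

\begin{theorem}\label{thm:sub}
In this setting, Proposition~\ref{prop:est} holds for $A\ge15\kappa$. For such $A$ and $n_1\ge C_0\,s\log(ep/s)$, the selector \eqref{selector} with $t(x)=a\|x\|/2$ (and $0/0=0$) satisfies
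$$
R(\hat\eta)\le2p\exp\Big(-\frac{n_2a^2}{64\kappa^2\sigma^2}\Big)+2p\exp\Big(-\frac{n_2}{8\kappa^2}\Big)+\frac1p .
$$
\end{theorem}

The proof closes the Appendix. With an even split, exact recovery follows for $n\ge C\big(s\log(ep/s)\vee\sigma^2a^{-2}\log p\big)$, where $C$ depends on $A$ and $\sigma_X$.

\section{Conclusion}

The square-root loss is Lipschitz in the fitted values. A minimizer of \eqref{slope} therefore cannot have many non-zero entries, since shrinking them all would lower the criterion. This reduces the theorem of \cite{NT} to elementary bounds on $\|Xv\|$ for sparse $v$. We made no attempt to optimize the constant $C_0$, which is left unspecified in \cite{NT}.

\appendix
\section{Appendix}

Let $\zeta\sim\mathcal N(0,\mathbb I_m)$, so that $\E e^{-\theta\|\zeta\|^2/2}=(1+\theta)^{-m/2}$ for $\theta>-1$. Apply Markov's inequality with $\theta=x^{-2}-1$. It bounds $\Pb(\|\zeta\|\ge x\sqrt m)$ for $x\ge1$, and $\Pb(\|\zeta\|\le x\sqrt m)$ for $0<x\le1$, by $x^me^{m(1-x^2)/2}$. As $x\le e^{x-1}$, this is at most $e^{-m(x-1)^2/2}$. Hence, for each choice of sign,
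\begin{equation}\label{chi}
\Pb\big(\pm(\|\zeta\|-\sqrt m)\ge y\big)\le e^{-y^2/2},\qquad y\ge0 .
\end{equation}

\begin{lem}\label{lem:net}
Let $m\ge1$ and let $G\in\R^{m\times p}$ have independent standard Gaussian entries. With probability at least $1-2e^{-2r_s^2}$, for all $s\le k\le p$ and all $v$ with $|v|_0\le k$,
\begin{equation}\label{rip}
\big(\tfrac23\sqrt m-5r_k\big)\|v\|\le\|Gv\|\le\big(\tfrac43\sqrt m+5r_k\big)\|v\|.
\end{equation}
\end{lem}

\begin{proof}
For each set $S$ of $k$ coordinates, take a maximal $\frac14$-separated subset of the unit sphere of $\R^S$. It is a $\frac14$-net. It has at most $9^k$ points, because the open balls of radius $\frac18$ around them are disjoint and lie in a ball of radius $\frac98$. For given $k$ this makes at most $\binom pk9^k\le e^{4r_k^2}$ points.

Put $d_k=\frac{15}4r_k$, so that $d_k^2/2\ge7r_k^2$. By \eqref{chi}, for all $k\ge s$ all these points satisfy $\big|\|Gv\|-\sqrt m\big|\le d_k$, except with probability at most
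$$
\sum_{k=s}^p2e^{-3r_k^2}\le2e^{-2r_s^2}\sum_{k\ge1}e^{-k}\le2e^{-2r_s^2}.
$$
Let $M$ be the maximum of $\|Gv\|$ on one such sphere. Approximation by the net gives $M\le\sqrt m+d_k+M/4$, that is, $M\le\frac43\sqrt m+5r_k$. Likewise, the minimum is at least $\sqrt m-d_k-M/4\ge\frac23\sqrt m-5r_k$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:est}]
Drop the superscript $(1)$, and write $m=n_1$ and $u=\hat\beta-\beta$. The assumption reads $512Ar_s\le\sqrt m$. Since $\xi$ is independent of $X$, the vector $g=X^\top\xi/\|\xi\|$ is standard Gaussian in $\R^p$. We work on the event where \eqref{rip} holds for $X$, \eqref{rip} holds for the one-row matrix $g^\top$, and $\|\xi\|\le2\sqrt m$. It fails with probability at most $4e^{-2r_s^2}+e^{-m/2}\le5e^{-2r_s^2}=5(s/(ep))^{2s}$.

The inequalities $\log(2p/j)\ge(\log2)\log(ep/j)$ and $s!\ge(s/e)^s$ give
\begin{equation}\label{weights}
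w_j\ge\frac{24\,r_j}{\sqrt j},\qquad\qquad
\sum_{j\le s}w_j^2\le4A^2s\log\frac{2ep}s\le(3Ar_s)^2 .
\end{equation}

\emph{Step 1: the error is sparse.} Let $k=|\hat\beta|_0\vee s$. If $k>s$, then \eqref{weights}, Lemma~\ref{lem:key} and \eqref{rip} yield
$$
24r_k\le\sqrt k\,w_k\le\frac{\|Xz\|}{\|z\|}\le\tfrac43\sqrt m+5r_k ,
$$
so $r_k\le\sqrt m/14$. If $k=s$, the same bound holds by assumption. The vector $u$ has at most $l=(k+s)\wedge p$ non-zero entries, and $r_l\le r_k+r_s\le\sqrt m/12$. By \eqref{rip},
\begin{equation}\label{curv}
\|Xu\|\ge\tfrac14\sqrt m\,\|u\|.
\end{equation}

\emph{Step 2: the penalty absorbs the noise.} Label the coordinates so that $|\beta_1|\ge\dots\ge|\beta_s|$, $\beta_j=0$ for $j>s$, and $|u_{s+1}|\ge\dots\ge|u_p|$. For $j>s$, at most $j-1$ entries of $u$ exceed $|u_j|$ in absolute value, so $|\hat\beta_j|=|u_j|\ge u_j^*$. Also $|\hat\beta|_w\ge\sum_jw_j|\hat\beta_j|$, by the rearrangement inequality. With Cauchy--Schwarz and \eqref{weights}, we get
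\begin{equation}\label{pen}
|\beta|_w-|\hat\beta|_w\le\sum_{j\le s}w_j|u_j|-\sum_{j>s}w_ju_j^*\le3Ar_s\|u\|-\sum_{j>s}w_ju_j^* .
\end{equation}
Next, for $j\ge s$, apply \eqref{rip} for $g^\top$ to the vector that keeps the $j$ largest entries of $g$ in absolute value. This gives $\big(\sum_{i\le j}(g_i^*)^2\big)^{1/2}\le\frac43+5r_j\le7r_j$. In particular, $g_j^*\le7r_j/\sqrt j\le w_j/2$. Therefore
\begin{equation}\label{noise}
2|g^\top u|\le2\sum_{j=1}^pg_j^*u_j^*\le14r_s\|u\|+\sum_{j>s}w_ju_j^* .
\end{equation}

\emph{Step 3: comparison with $\beta$.} Put $\nu=\sigma\|\xi\|$ and $D=(\nu^2+\|Xu\|^2)^{1/2}$. Then $D^2-\|Y-X\hat\beta\|^2=2\nu\,g^\top u$. Dividing by $D+\|Y-X\hat\beta\|\ge\nu$ gives the first inequality below. The second is the minimality of $\hat\beta$, and the third is the sum of \eqref{pen} and \eqref{noise}:
$$
D\le\|Y-X\hat\beta\|+2|g^\top u|\le\nu+|\beta|_w-|\hat\beta|_w+2|g^\top u|\le\nu+4Ar_s\|u\|.
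$$
Squaring and using \eqref{curv}, we obtain
$$
\frac m{16}\|u\|^2\le\|Xu\|^2\le8Ar_s\nu\|u\|+16A^2r_s^2\|u\|^2 .
$$
Since $16A^2r_s^2\le m/32$ and $\nu\le2\sigma\sqrt m$, it follows that $\|u\|\le256Ar_s\nu/m\le512A\sigma r_s/\sqrt m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:low}]
Let $\beta=a\eta$, where the $\eta_i$ are independent Bernoulli$(s'/p)$ variables, independent of $(X,\xi)$. Put $B_i=\sum_{j\ne i}\eta_j$. If $B_i<s$, then $\beta\in\Om$ whatever the value of $\eta_i$. Hence
$$
R(\tilde\eta)\ge\E\big[|\tilde\eta-\eta|\,\mathbf 1\{\beta\in\Om\}\big]\ge\sum_{i=1}^p\Pb(\tilde\eta_i\ne\eta_i,\ B_i<s).
$$
Condition on $(\eta_j,X_j)_{j\ne i}$. This fixes $B_i$ and does not change the law of $(\eta_i,X_i,\xi)$. It makes $\tilde\eta_i$ a function of the pair $(X_i,a\eta_iX_i+\sigma\xi)$, which has density $f_{\eta_i}$ given $\eta_i$. The conditional probability that $\tilde\eta_i\ne\eta_i$ is thus at least
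$$
\frac1p\int\min\{(p-s')f_0,\ s'f_1\}\ge\frac{s'}{sp}\,\psi_+(n,\sigma),
$$
by \eqref{test} and $p-s'\ge\frac{s'}s(p-s)$. Summing over $i$, we find
$$
R(\tilde\eta)\ge\frac{s'}s\,\psi_+(n,\sigma)\,\Pb(B_1<s).
$$
For $s'=s/2$, Markov's inequality gives $\Pb(B_1\ge s)\le1/2$, which proves the first claim. For the second, put $x=s/s'\ge1$. Then
$$
\Pb(B_1\ge s)\le x^{-s}\,\E x^{B_1}\le(s'/s)^se^{s-s'}\le e^{-(s-s')^2/(2s)},
$$
where we used $\log(1-y)\le-y-y^2/2$ with $y=1-s'/s$. The last inequality of the theorem follows from $\psi_+\le s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sub}]
We follow the proof of Proposition~\ref{prop:est}. If $\xi=0$, define $g$ with a fixed unit vector in place of $\xi/\|\xi\|$; in that case $D=\|Y-X\hat\beta\|$ and Step 3 needs no division. For a fixed unit vector $v$, inequality \eqref{bern} applies to $Z=Xv$. The variable $g^\top v$ is $\sigma_X$-sub-Gaussian, so it satisfies \eqref{bern} with $m=1$ for all $y\ge1$. The proof of Lemma~\ref{lem:net} therefore gives \eqref{rip} for $X$ and for $g^\top$, with $\kappa r_k$ in place of $r_k$ and the same probabilities.

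For $0\le\lambda<1$ and an independent standard Gaussian vector $\zeta$, we have $\E e^{\lambda^2\|\xi\|^2/2}=\E e^{\lambda\zeta^\top\xi}\le\E e^{\lambda^2\|\zeta\|^2/2}$. So the upper tail bound in \eqref{chi} holds for $\xi$ too. Now \eqref{weights} and the deterministic Steps 1--3 apply with $(r_k,A)$ replaced by $(\kappa r_k,A/\kappa)$. This leaves the product $Ar_s$, and hence the conclusion, unchanged.

For the risk bound, condition on $\mathcal D_1$ with $\|\hat\beta-\beta\|\le\sigma$; this event fails with probability at most $p^{-2}$. In the second subsample, given $X_i\neq0$, the variable $\alpha_i-\beta_i\|X_i\|$ is $\sqrt2\kappa\sigma$-sub-Gaussian. An error at $i$ requires its absolute value to be at least $a\|X_i\|/2$. If $\|X_i\|\ge\sqrt{n_2}/2$, this has probability at most $2e^{-n_2a^2/(64\kappa^2\sigma^2)}$. By \eqref{bern}, $\Pb(\|X_i\|<\sqrt{n_2}/2)\le2e^{-n_2/(8\kappa^2)}$. It remains to sum over $i$.
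\end{proof}

\end{document}
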